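\documentclass[12pt,a4paper]{amsart}
\usepackage{enumerate,amsmath,amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\Y}{{\mathcal Y}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\reg}{\operatorname{reg}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Massey products and classifying spaces of $p$-groups]{Massey products, regularity and cohomological uniqueness for arbitrary finite $p$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be any prime and $G$ any finite $p$-group. We prove that a $p$-complete space with the same mod $p$ cohomology algebra and iterated Massey products as $BG$ is the classifying space of a finite $p$-group, and that only finitely many groups can occur. In general this group need not be $G$. We show that it is $G$ for several families, among them the $p$-groups with a cyclic subgroup of index $p$, the extraspecial $2$-groups, the groups of class two and exponent $p$, and the unitriangular groups over $\F_p$. This extends a theorem of Ruiz and Viruel on $2$-groups of maximal nilpotency class.
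\end{abstract}

\maketitle

\section{Introduction}

Fix a finite $p$-group $G$, and suppose that a $p$-complete space $\X$ cannot be told apart from $BG$ by a given list of mod $p$ cohomological invariants. The problem of cohomological uniqueness is to decide whether $\X\simeq BG$. It has a topological part, which is to show that $\X$ is aspherical with finite fundamental group, and an algebraic part, which is to identify that group.

So far both parts have been treated one family at a time, starting from a presentation of the cohomology ring. With Steenrod operations and Bockstein spectral sequences as invariants, C.~Broto and R.~Levi \cite{BL,BL2} settled some families of $2$-groups, including the dihedral and quaternion ones, and A.~D\'iaz, A.~Ruiz and A.~Viruel \cite{DRV} settled a family of groups of class two at odd primes. A.~Ruiz and A.~Viruel \cite{RV} used instead the algebra structure and the iterated Massey products, and proved that these determine $BG$ when $G$ is a $2$-group of maximal nilpotency class.

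We keep the invariants of \cite{RV} and solve the topological part for all finite $p$-groups. Write $U_r$ for the group of upper unitriangular $r\times r$ matrices over $\F_p$.

\begin{theorem}\label{main}
Let $p$ be a prime and $G$ a finite $p$-group. Let $\X$ be a $p$-complete space of $CW$ homotopy type whose mod $p$ cohomology is isomorphic to that of $BG$ as an algebra with iterated Massey products. Then $\X\simeq BP$ for a finite $p$-group $P$. Moreover:
\begin{enumerate}[\rm (a)]
\item $P$ embeds in $(U_{|G|})^m$, where $m$ is the $p$-rank of $G$. In particular, for each $G$ there are only finitely many such homotopy types $\X$.
\item If one of $P$ and $G$ is a quotient of the other, then $\X\simeq BG$.
\end{enumerate}
\end{theorem}
\begin{proof}
The existence of $P$ and part (a) are Corollary \ref{aspherical}. Part (b) is Proposition \ref{quotient}.
\end{proof}

The argument needs no presentation of $H^*(BG;\F_p)$. Certain Massey products record the fact that a class dies on a finite covering. Applied to a system of parameters, they produce a finite covering of $\X$ with finite dimensional cohomology. The top degree of this cohomology is bounded by the Castelnuovo--Mumford regularity of $H^*(BG;\F_p)$, which is zero by a theorem of P.~Symonds \cite{Symonds}.

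We then solve the algebraic part in the following cases. Here $G_{(n)}$ is the $n$th term of the Jennings--Zassenhaus filtration of $G$.

\begin{theorem}\label{families}
In the situation of Theorem \ref{main}, $\X\simeq BG$ whenever one of the following holds:
\begin{enumerate}[\rm (a)]
\item $G$ has a cyclic subgroup of index $p$;
\item $G=F/R$, with $F$ a finitely generated free pro-$p$ group and $F_{(n+1)}\leq R\leq F_{(n)}$ for some $n\geq2$;
\item $G=G_0\times U_{n_1}\times\dots\times U_{n_s}$ with $(G_0)_{(3)}=1$;
\item $G$ is abelian, or $p$ is odd and $G$ is metacyclic, and in either case we also assume $H_1(\X;\Z)\cong H_1(BG;\Z)$.
\end{enumerate}
\end{theorem}
\begin{proof}
See Theorem \ref{cyclic} for (a), Theorem \ref{layer} for (b) and (c), and Theorem \ref{metacyclic} for (d).
\end{proof}

A $2$-group of maximal class has a cyclic subgroup of index $2$, so (a) contains the main theorem of \cite{RV}, which we do not use. The case $n=2$ of (b) contains all extraspecial $2$-groups and all groups of class two and exponent $p$. Every finite $p$-group is a quotient of a group in (b) and a subgroup of a group in (c).

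The link with the modular isomorphism problem, used by I.C.~Borge \cite{Borge} and in \cite{RV}, is that $\F_p[G]$ determines the Massey products of $G$. That problem was already known to have a positive answer for metacyclic groups \cite{Baginski,Sandling} and for the groups in (b), a class studied by F.~R\"ohl \cite{Rohl}. Its negative solution for $p=2$ shows that one cannot conclude $P\cong G$ in Theorem \ref{main} for all $G$.

\begin{corollary}
The cohomology algebra with iterated Massey products determines $BG$ among $p$-complete spaces of $CW$ homotopy type if and only if it determines $G$ among finite $p$-groups. There is a group of order $2^9$ for which both statements fail.
\end{corollary}
\begin{proof}
The equivalence follows from Theorem \ref{main}. D.~Garc\'ia-Lucas, L.~Margolis and \'A.~del R\'io \cite{GLMR} found non-isomorphic groups of order $2^9$ with isomorphic group algebras over $\F_2$. These algebras are local, so the isomorphism respects augmentations. It therefore identifies the bar constructions, and with them the cochain algebras and the Massey products.
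\end{proof}

Reconstruction from cochain algebras is a related question. For instance, A.~P\'al and G.~Quick \cite{PQ} recover a pro-$p$ group from the augmented $E_2$-structure on its continuous cochains. Here no comparison of cochains is given, and $\X$ is not assumed to come from a group.

\medskip
\noindent\emph{Organization of the paper:} Section 2 relates Massey products to finite coverings. Section 3 proves a lower bound for regularity and deduces that $\X$ is a classifying space. Section 4 extracts group theoretical information from products of degree one classes, and Section 5 applies it to the families in Theorem \ref{families}.

\medskip
\noindent\emph{Notation:} We put $k=\F_p$, and cohomology has coefficients in $k$ unless others are shown. Spaces are connected and are replaced by $CW$-complexes when convenient. Completion is that of Bousfield and Kan \cite{BK}. We write $H^*(G)=H^*(BG)$. The symbols $G'$, $\Phi(G)$, $\gamma_i(G)$ and $G^q$ denote the derived subgroup, the Frattini subgroup, the lower central series and the subgroup generated by $q$th powers. If $I$ is the augmentation ideal of the (completed) group algebra, then $G_{(n)}=G\cap(1+I^n)$.

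\section{Iterated Massey products and finite coverings}

We follow the signs of \cite{May}, and write $\bar a=(-1)^{1+\deg a}a$. Let $r\geq2$ and let $X_i\in H^{d_i}(\X)$ for $1\leq i\leq r$. The degrees $d_i$ are part of the data. As in \cite{Dwyer,RV}, the $X_i$ are arbitrary homogeneous classes. In particular they may be zero, and we make use of this.

\begin{definition}
A \emph{defining system} for $\langle X_1,\dots,X_r\rangle$ is a family of cochains $a_{ij}$, for $0\leq i<j\leq r$ and $(i,j)\neq(0,r)$, of degree $1+\sum_{i<l\leq j}(d_l-1)$, such that $a_{i-1,i}$ represents $X_i$ and
$$da_{ij}=\sum_{i<l<j}\bar a_{il}\,a_{lj}.$$
Its \emph{value} is the class of $\sum_{0<l<r}\bar a_{0l}\,a_{lr}$. The \emph{iterated Massey product} $\langle X_1,\dots,X_r\rangle$ is the set of all values, which is empty when the product is not defined. We call the product \emph{linear} if $d_1=\dots=d_{r-1}=1$.
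\end{definition}

In a linear product every left hand factor has degree one, so no signs appear. Massey products are invariant under quasi-isomorphisms of cochain algebras \cite[Theorem 1.5]{May}. Thus for a group we may use either singular or inhomogeneous cochains.

The hypothesis of Theorem \ref{main} is made precise as follows, with terminology taken from \cite{RV}.

\begin{definition}
An \emph{$\M$-isomorphism} is an isomorphism of graded algebras $\varphi\colon H^*(\Y)\to H^*(\X)$ such that
$$\varphi\langle Y_1,\dots,Y_r\rangle=\langle\varphi Y_1,\dots,\varphi Y_r\rangle$$
for all homogeneous $Y_1,\dots,Y_r$. If one exists, the spaces are \emph{$\M$-comparable}. Two groups are $\M$-comparable if their classifying spaces are.
\end{definition}

Let $\overline U_{r+1}$ be the quotient of $U_{r+1}$ by the central subgroup of order $p$ supported in the upper right corner. The \emph{near diagonal} entries of a matrix are those in positions $(i,i+1)$.

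\begin{theorem}[W.G.~Dwyer \cite{Dwyer}]\label{dwyer}
Let $X_1,\dots,X_r\in H^1(G)$. Defining systems of inhomogeneous cochains for $\langle X_1,\dots,X_r\rangle$ correspond bijectively to homomorphisms $G\to\overline U_{r+1}$ with near diagonal entries $-X_1,\dots,-X_r$. Up to a sign fixed by conventions, the value is the class of the extension pulled back from $U_{r+1}\to\overline U_{r+1}$.
\end{theorem}

Conjugating by a diagonal matrix removes the minus signs. Hence the product contains $0$ if and only if $X_1,\dots,X_r$ are the near diagonal entries of a homomorphism $G\to U_{r+1}$.

The next lemma extends this correspondence to linear products. It is close in spirit to the generation of $\operatorname{Ext}$ algebras by matric Massey products \cite{GM}, and to the description of connecting maps as Massey products in \cite{LLSWW}.

\begin{lemma}\label{cover}
Let $Z\in H^n(\X)$ with $n\geq2$.
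\begin{enumerate}[\rm (a)]
\item If $Z$ lies in an $r$-fold linear product, then there is a homomorphism $\pi_1\X\to U_r$ such that $Z$ vanishes on the covering associated with its kernel.
\item If $Z$ vanishes on a connected regular covering whose degree $r>1$ is a power of $p$, then $Z$ lies in an $r$-fold linear product.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $A=(a_{ij})_{0\leq i,j<r}$ be a strictly upper triangular matrix of singular $1$-cochains, and put $\rho=1-A$. On a $2$-simplex $\sigma$, the equation $dA=AA$ reads
$$\rho(\sigma_{02})=\rho(\sigma_{01})\rho(\sigma_{12}).$$
So it says that $\rho$ is the transport, from the end of a path to its origin, of a local system $L$ with fibres $k^r$. The cochains with coefficients in $L$ are the columns $b=(b_0,\dots,b_{r-1})^T$ of ordinary cochains, with differential
$$\delta b=db-Ab.$$
The first basis vector $e_0$ defines an inclusion $\iota\colon k\to L$ of the constant system.

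(a) Take a defining system whose value is $Z$, and let $c=\sum_l a_{0l}a_{lr}$. Its entries with $j<r$ form a matrix $A$ with $dA=AA$. Put $b_0=0$ and $b_i=a_{ir}$ for $0<i<r$. The remaining equations of the defining system say that $\delta b=-ce_0$, so $\iota_*Z=0$. On the covering associated with the kernel of the monodromy $\pi_1\X\to U_r$, the system $L$ is constant and $\iota$ splits. Hence $Z$ vanishes there.

(b) Let $Q$ be the deck group, and let $L$ be the local system of $k$-valued functions on the fibres of the covering. Then $H^*(\X;L)$ is the cohomology of the covering, and the inclusion $\iota$ of the constant functions induces the pull-back. Choose a point in each fibre, so that the fibres of $L$ are identified with the module of functions on $Q$. As $Q$ is a $p$-group, this module has a basis $e_0,\dots,e_{r-1}$, with $e_0=1$, in which $Q$ acts through $U_r$. Thus $L$ is given by a matrix $A$ as above.

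Let $c$ represent $Z$. Since $\iota_*Z=0$, there is a column $b$ of $(n-1)$-cochains with $\delta b=-ce_0$, that is,
$$db_i=\sum_{l>i}a_{il}b_l\quad(i>0),\qquad \sum_{l>0}a_{0l}b_l=c+db_0.$$
Setting $a_{ir}=b_i$ for $0<i<r$ gives a defining system for a linear product, with value $Z$.
\end{proof}

Applying (b) to the universal covering, we obtain:

\begin{corollary}\label{every}
If $G$ is a non-trivial finite $p$-group, every class of degree at least $2$ in $H^*(G)$ lies in a $|G|$-fold linear product.
\end{corollary}

\section{Regularity and classifying spaces}

\subsection{A lower bound for the regularity}
Let $R$ be a finitely generated connected graded commutative $k$-algebra, and let $\m$ be its ideal of elements of positive degree. The \emph{regularity} of a finitely generated graded $R$-module $M$ is defined in terms of local cohomology by
$$\reg M=\sup\{i+j\mid H^i_\m(M)^j\neq0\}.$$
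If $M$ is finite dimensional, this is its top degree. Local cohomology, and hence regularity, is unchanged by restriction along a finite homomorphism of such algebras. We regard a cohomology algebra as a module over its even part.

\begin{theorem}\label{known}
Let $G$ be a finite group.
\begin{enumerate}[\rm (a)]
\item {\rm (Evens, Venkov; see \cite{Evens})} The algebra $H^*(G)$ is finitely generated, and $H^*(G;V)$ is a finitely generated module over it for every finite dimensional $k[G]$-module $V$.
\item {\rm (Quillen \cite{Quillen})} The Krull dimension of $H^*(G)$ is the $p$-rank of $G$.
\item {\rm (Symonds \cite{Symonds})} $\reg H^*(G)=0$.
\end{enumerate}
\end{theorem}

For $C=k$, the following inequality is due to D.J.~Benson \cite{Benson}. The method of proof, coning off parameters, goes back to Benson and J.F.~Carlson \cite{BC}; compare also J.P.C.~Greenlees \cite{Greenlees}.

\begin{proposition}\label{bound}
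Let $P$ be a finite $p$-group. Let $C$ be a bounded below cochain complex of $k[P]$-modules whose total cohomology is non-zero and finite dimensional, with top degree $t(C)$. Then the hypercohomology $H^*(P;C)$ is finitely generated over $R=H^{\mathrm{even}}(P)$, and
$$t(C)\leq\reg H^*(P;C).$$
\end{proposition}
\begin{proof}
Write $M=H^*(P;C)$ and $t=t(C)$. Finite generation follows from Theorem \ref{known}(a), by truncating $C$ and inducting on the number of its non-zero cohomology groups.

The complex $C\otimes k[P]$ has a finite filtration with all quotients isomorphic to $C$, because $P$ is a $p$-group. By Shapiro's lemma its hypercohomology is $H^*(C)$. Hence $M^t\neq0$. This proves the inequality when $M$ is finite dimensional, and we proceed by induction on the Krull dimension of $M$.

Suppose this dimension is positive. By homogeneous prime avoidance there is $\zeta\in R$, of some degree $n\geq2$, outside all the associated primes of $M$ other than $\m$. The kernel $K$ of multiplication by $\zeta$ on $M$ is then contained in the finite dimensional module $H^0_\m(M)$, and $M/\zeta M$ has smaller Krull dimension than $M$.

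View $\zeta$ as a morphism $k[-n]\to k$ in the derived category of $k[P]$. Tensor it with $C$ and complete to a triangle
$$C[-n]\longrightarrow C\longrightarrow C'\longrightarrow C[1-n].$$
The total cohomology of $C'$ is finite dimensional, and $H^j(C')\cong H^{j+1-n}(C)$ for $j>t$. Since $n\geq2$, we get
\begin{equation}\label{top}
t(C')=t+n-1.
\end{equation}
In hypercohomology the triangle gives an exact sequence of $R$-modules
\begin{equation}\label{ses}
0\longrightarrow M/\zeta M\longrightarrow H^*(P;C')\longrightarrow K'\longrightarrow0,
\end{equation}
where $K'$ is $K$ with its degrees raised by $n-1$. In particular, the induction hypothesis applies to $C'$.

We bound the regularity of the two ends of \eqref{ses}. As $K\subset H^0_\m(M)$, we have $\reg K'\leq\reg M+n-1$. Next, $\zeta$ embeds $M/K$ in $M$ with cokernel $M/\zeta M$, and $H^{i+1}_\m(M/K)\cong H^{i+1}_\m(M)$ for $i\geq0$. So there are exact sequences
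$$H^i_\m(M)^j\longrightarrow H^i_\m(M/\zeta M)^j\longrightarrow H^{i+1}_\m(M)^{j-n},$$
which give $\reg(M/\zeta M)\leq\reg M+n-1$. Combining these bounds with \eqref{top}, \eqref{ses} and the induction hypothesis,
$$t+n-1\leq\reg H^*(P;C')\leq\reg M+n-1,$$
as required.
\end{proof}

\subsection{Recognizing classifying spaces}

\begin{theorem}\label{recognition}
Let $\X$ be a space such that $H^*(\X)$ is a finitely generated algebra of regularity at most $0$. Let $Z_1,\dots,Z_m$ be homogeneous classes of degree at least $2$ such that $H^*(\X)/(Z_1,\dots,Z_m)$ is finite dimensional, and assume that each $Z_i$ lies in an $r_i$-fold linear product. Then there are a subgroup $P\leq U_{r_1}\times\dots\times U_{r_m}$ and a map $f\colon\X\to BP$ inducing an isomorphism in mod $p$ cohomology. If $\X$ is $p$-complete, $f$ is a homotopy equivalence.
\end{theorem}
\begin{proof}
Lemma \ref{cover}(a) gives a homomorphism $\pi_1\X\to U_{r_i}$ for each $i$. Let $P$ be the image of their product. Let $\widetilde\X\to\X$ be the corresponding connected regular covering, and let $f\colon\X\to BP$ classify it. Every $Z_i$ vanishes on $\widetilde\X$.

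We have $H^*(\widetilde\X)=H^*(\X;L)$, where $L$ is the local system of functions on the fibres. This system has a finite filtration with constant quotients $k$. Since $H^*(\X)$ is Noetherian, the long exact sequences show that $H^*(\widetilde\X)$ is a finitely generated $H^*(\X)$-module. The action is by pull-back and cup product, so every $Z_i$ acts as zero. Thus $H^*(\widetilde\X)$ is finitely generated over $H^*(\X)/(Z_1,\dots,Z_m)$, and so it is finite dimensional.

Now take $C=C^*(\widetilde\X)$. As $P$ acts freely on $\widetilde\X$, we have $H^*(P;C)=H^*(\X)$, with $H^*(P)$ acting through $f^*$. By Proposition \ref{bound} this module is finitely generated. Its regularity is therefore that of the algebra $H^*(\X)$, and the same proposition gives $t(C)\leq0$.

So the connected space $\widetilde\X$, which is the homotopy fibre of $f$, is mod $p$ acyclic. By the Serre spectral sequence, $f$ is a mod $p$ homology and cohomology isomorphism. Such a map induces an equivalence of $p$-completions, and $BP$ is $p$-complete \cite{BK}. The last assertion follows.
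\end{proof}

\begin{corollary}\label{aspherical}
Let $G$ be a finite $p$-group of $p$-rank $m$, and let $\X$ be $p$-complete and $\M$-comparable to $BG$. Then $\X\simeq BP$ for some $P\leq(U_{|G|})^m$.
\end{corollary}
\begin{proof}
Let $\varphi\colon H^*(G)\to H^*(\X)$ be an $\M$-isomorphism. By Theorem \ref{known}, $H^*(G)$ is finitely generated, has regularity $0$, and has a homogeneous system of parameters $Z_1,\dots,Z_m$ in positive even degrees. By Corollary \ref{every}, each $Z_i$ lies in a $|G|$-fold linear product, hence so does each $\varphi Z_i$. Theorem \ref{recognition} applies.
\end{proof}

\begin{remark}
Apart from the algebra isomorphism, this proof uses just $m$ Massey products, one for each parameter, and each has at most one entry of degree greater than one. Such entries cannot be avoided altogether. It is observed in \cite[Section 5]{RV} that $S^3/Q\times BS^3$, for $Q$ a quaternion group, has the same cohomology algebra and the same products of degree one classes as $BQ$.
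\end{remark}

\section{Iterated Massey products of degree one classes}

In this section $G$ and $P$ are finite $p$-groups.

\subsection{Quotients}
The following proposition holds for all finite $p$-groups. It takes the place of the computations with endomorphisms of particular cohomology rings made in \cite{BL,DRV}.

\begin{proposition}\label{quotient}
If $P$ and $G$ are $\M$-comparable, every surjective homomorphism $f\colon P\to G$ is an isomorphism.
\end{proposition}
\begin{proof}
The map $f^*$ is injective on $H^1$, hence bijective, since the dimensions agree. Suppose that $N=\ker f$ is non-trivial. By the five-term exact sequence,
$$K=\ker\bigl(f^*\colon H^2(G)\to H^2(P)\bigr)\cong H^1(N)^G\neq0.$$
For $r\geq2$ let $V_r(G)\subset H^2(G)$ be the union of all $r$-fold products of degree one classes. It is a finite set containing $0$, and $|V_r(G)|=|V_r(P)|$ by hypothesis. By Corollary \ref{every}, there is a least $r$ such that $V_r(G)$ contains a non-zero element of $K$.

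We claim that every defining system $(a_{ij})$ of inhomogeneous cochains for an $r$-fold product of degree one classes of $P$ is inflated from $G$. Inflation is injective on cochains, so it suffices to show that each $a_{ij}$ is inflated. We use induction on $j-i$. For $j-i=1$ this holds because $f^*$ is onto on $H^1$.

Let $2\leq j-i<r$. By induction $da_{ij}=\sum_l a_{il}a_{lj}=f^*c$, where $[c]$ is a value of a $(j-i)$-fold product of $G$. Then $[c]\in V_{j-i}(G)\cap K$, so $c=da$ for some $a$, by the minimality of $r$. Now $a_{ij}-f^*a$ is a $1$-cocycle, that is, a homomorphism $P\to k$, and hence is inflated. This proves the claim.

It follows that $f^*\colon V_r(G)\to V_r(P)$ is surjective. It is not injective, since it sends both $0$ and a non-zero element of $K$ to $0$. This contradicts $|V_r(G)|=|V_r(P)|$.
\end{proof}

\subsection{Relations of lowest degree}
The next lemma rests on the known relation between Massey products and the Magnus expansion \cite{Morishita,Vogel}, whose short derivation we recall.

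\begin{lemma}\label{magnus}
Let $G=F/R$, with $F$ a finitely generated free pro-$p$ group and $R\leq F_{(n)}$, $n\geq2$. Let $\varphi\colon H^*(G)\to H^*(P)$ be an $\M$-isomorphism. Then there is an isomorphism $P/P_{(n+1)}\to G/G_{(n+1)}$ inducing $\varphi$ on $H^1$. In particular, this holds with $n=2$ for every $G$.
\end{lemma}
\begin{proof}
Let $f_1,\dots,f_d$ be free generators of $F$, and let $X_1,\dots,X_d$ be the dual basis of $H^1(F)=H^1(G)$. Choosing generators of $P$ dual to the $\varphi X_i$, we write $P=F/S$ with $S\leq F_{(2)}$, and $\varphi$ becomes the identity of $H^1(F)$.

The Magnus expansion $f_i\mapsto1+t_i$ identifies the completed group algebra of $F$ with the algebra of non-commutative power series in the $t_i$. For a word $w=(i_1,\dots,i_q)$, let $\varepsilon_w(f)$ be the coefficient of $t_{i_1}\cdots t_{i_q}$ in $f$. The $\varepsilon_w$ with $|w|=q$ span the dual of the vector space $F_{(q)}/F_{(q+1)}$.

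Let $\rho\colon F\to U_{q+1}$ be any homomorphism with near diagonal entries $-X_{i_1},\dots,-X_{i_q}$. One exists because $F$ is free. Substituting $\rho(f_i)-1$ for $t_i$ shows that, for $f\in F_{(q)}$, the matrix $\rho(f)-1$ is supported in the corner, where its entry is $(-1)^q\varepsilon_w(f)$.

Now let $T\leq F_{(q)}$ be an open normal subgroup of $F$, with $q\geq2$. Transgression is an isomorphism $H^1(T)^F\to H^2(F/T)$. Each $\rho$ as above induces a homomorphism $F/T\to\overline U_{q+1}$, and every such homomorphism with these near diagonal entries arises in this way. By Theorem \ref{dwyer}, the product $\langle X_{i_1},\dots,X_{i_q}\rangle$ of $F/T$ therefore consists of a single class. Up to a sign depending only on $q$, this class is the transgression of $\varepsilon_w|_T$.

Suppose $2\leq q\leq n$ and $S\leq F_{(q)}$, and apply this to $T=R$ and $T=S$. As $\varphi$ is a linear isomorphism preserving the products, a linear combination of the $\varepsilon_w$ with $|w|=q$ vanishes on $R$ if and only if it vanishes on $S$. Hence $SF_{(q+1)}=RF_{(q+1)}$. For $q<n$ this gives $S\leq F_{(q+1)}$. By induction we reach $SF_{(n+1)}=RF_{(n+1)}$, which proves the lemma.
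\end{proof}

\subsection{Orders of elements}
In \cite{RV} the order of a group of maximal class is detected by the size of a unipotent Jordan block. We turn that idea into an invariant of any finite $p$-group.

\begin{definition}
For $g\in G\setminus\Phi(G)$, let $\ell(g)$ be the supremum of the $r\geq1$ for which there is a homomorphism $G\to U_{r+1}$ whose near diagonal entries are all non-zero at $g$.
\end{definition}

Recall that $G$ is \emph{powerful} if $G'\leq G^p$ for $p$ odd, or $G'\leq G^4$ for $p=2$. By \cite[Theorem 2.7 and Corollary 2.8]{DDMS}, a powerful group $G=\langle g,h\rangle$ satisfies
\begin{equation}\label{powerful}
G=\langle g\rangle\langle h\rangle,\qquad G^{p^i}=\langle g^{p^i},h^{p^i}\rangle,\qquad \Phi(G^{p^i})=G^{p^{i+1}}\quad(i\geq0).
\end{equation}

\begin{lemma}\label{length}
Let $g\in G\setminus\Phi(G)$.
\begin{enumerate}[\rm (a)]
\item $\ell(g)$ is smaller than the order of $g$.
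\item If $g$ acts on a $k[G]$-module of dimension $s$ as a single Jordan block, then $\ell(g)\geq s-1$. This holds, with $s$ the order of $g$, if $G=\langle g\rangle H$ for a subgroup $H$ with $\langle g\rangle\cap H=1$.
\item If $G$ is powerful with two generators and $|G:G^{p^i}|=p^{2i}$, $i\geq1$, then $\ell(g)\geq p^i-1$.
\item If $P$ and $G$ are $\M$-comparable, then $\ell$ takes the same set of values on both groups, and $P$ is powerful if and only if $G$ is.
\end{enumerate}
\end{lemma}
\begin{proof}
For $u\in U_{r+1}$, we have $(u-1)^r\neq0$ if and only if all near diagonal entries of $u$ are non-zero. If $q$ is a power of $p$ and $u^q=1$, then $(u-1)^q=0$. This gives (a). Every $k[G]$-module has a basis in which $G$ is unitriangular, which gives the first assertion of (b). For the second, $g$ permutes $G/H$ in a single cycle, so we may take the module $k[G/H]$.

For (c) we may pass to $G/G^{p^i}$. Complete $g$ to a generating pair $g,h$. Both have order at most $p^i$, while $\langle g\rangle\langle h\rangle$ has $p^{2i}$ elements by \eqref{powerful}. So $g$ has order $p^i$ and $\langle g\rangle\cap\langle h\rangle=1$, and (b) applies.

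For (d), the elements of $G\setminus\Phi(G)$ define exactly the non-zero linear forms on $H^1(G)$. By Theorem \ref{dwyer}, for $r\geq2$ we have $\ell(g)\geq r$ if and only if $0\in\langle X_1,\dots,X_r\rangle$ for some degree one classes with all $X_i(g)\neq0$. An $\M$-isomorphism preserves this condition on linear forms.

Finally, Jennings' formula gives $G_{(3)}=G^p\gamma_3(G)$ for $p$ odd and $G_{(3)}=G^4(G')^2\gamma_3(G)$ for $p=2$. A normal subgroup $N$ of a finite $p$-group $Q$ with $N=N^p[N,Q]$ is trivial. Applying this to the derived subgroup of $G/G^p$, or of $G/G^4$, we see that $G$ is powerful if and only if $G/G_{(3)}$ is abelian. Now use Lemma \ref{magnus}.
\end{proof}

\section{Cohomological uniqueness}

We say that $BG$ is \emph{determined by its $\M$-cohomology} if every $p$-complete space $\M$-comparable to $BG$ is homotopy equivalent to it. By Corollary \ref{aspherical}, it is enough to consider the spaces $BP$. So in each proof below $P$ is a finite $p$-group, $\varphi\colon H^*(G)\to H^*(P)$ is an $\M$-isomorphism, and we must show that $P\cong G$. The two groups have the same minimal number of generators, namely $\dim H^1(G)$.

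\subsection{Relations in one degree and unitriangular groups}

\begin{theorem}\label{layer}
If $G$ is as in Theorem \ref{families}(b) or (c), then $BG$ is determined by its $\M$-cohomology.
\end{theorem}
\begin{proof}
By Proposition \ref{quotient} it suffices to find a surjection $P\to G$. In case (b) we have $G_{(n+1)}=1$, and Lemma \ref{magnus} provides one.

In case (c) we may assume that all $n_i\geq3$, moving the other factors into $G_0$. The space $H^1(G)$ is the direct sum of $H^1(G_0)$ and the $H^1(U_{n_i})$. The projection $G\to G_0$ factors through $G/G_{(3)}$, so Lemma \ref{magnus} gives a homomorphism $P\to G_0$ inducing $\varphi$ on $H^1(G_0)$.

The near diagonal entries $X_1,\dots,X_{n_i-1}$ of the projection $G\to U_{n_i}$ form a basis of $H^1(U_{n_i})$, and their Massey product contains $0$. Hence $0\in\langle\varphi X_1,\dots,\varphi X_{n_i-1}\rangle$, and Theorem \ref{dwyer} gives a homomorphism $P\to U_{n_i}$ inducing $\varphi$ on $H^1(U_{n_i})$.

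Together these define a homomorphism $P\to G$ which is bijective on $H^1$. It is surjective by the Burnside basis theorem.
\end{proof}

\subsection{Groups with a cyclic subgroup of index $p$}
A non-cyclic group of order $p^{n+1}$ with an element $a$ of order $p^n$ belongs to one of five types, and it is determined by its type and its order \cite[I.14.9]{Huppert}. The types are:
\begin{itemize}
\item the abelian group $\langle a\rangle\times\langle b\rangle$, with $b$ of order $p$;
\item the modular group $\langle a\rangle\rtimes\langle b\rangle$, with $b$ of order $p$ acting by $a\mapsto a^{1+p^{n-1}}$, where $n\geq2$, and $n\geq3$ if $p=2$;
\item for $p=2$, the non-abelian dihedral, quaternion and semidihedral groups.
\end{itemize}
The first two types are powerful and the other three are not. The Schur multiplier has order $p$ for the abelian and dihedral types and is trivial for the rest (see \cite{Karpilovsky}). So $\dim H^2$ is $3$ for those two types and $2$ for the rest.

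\begin{lemma}\label{order}
Among cyclic $p$-groups, and within each of the five types, the maximum of $\ell$ determines the group.
\end{lemma}
\begin{proof}
Let $p^n$ be the exponent, so that $\max\ell<p^n$. Except in the quaternion case $\langle a\rangle$ has a complement, and Lemma \ref{length}(b) gives $\max\ell=p^n-1$.

Consider the quaternion group
$$\langle a,b\mid a^{2q}=1,\ b^2=a^q,\ bab^{-1}=a^{-1}\rangle,\qquad q=2^{n-1}.$$
Since $\max\ell<2q$, it is enough to prove that $\ell(a)\geq q$ when $q\geq4$. Let $V=k[t]/(t^{q+1})$, and let $\sigma$ be the algebra involution of $V$ with $\sigma(1+t)=(1+t)^{-1}$. Then $\sigma(t)=t/(1+t)$. For $u=1+t^{q-1}$ we get $\sigma(u)=1+t^{q-1}+t^q$. As $2q-2>q$, it follows that
$$u\,\sigma(u)=1+t^q=(1+t)^q.$$
Hence $a\cdot v=(1+t)v$ and $b\cdot v=u\,\sigma(v)$ satisfy the relations of the group. On this module $a$ is a single Jordan block of size $q+1$, so $\ell(a)\geq q$.
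\end{proof}

\begin{theorem}\label{cyclic}
If the $p$-group $G$ has a cyclic subgroup of index $p$, then $BG$ is determined by its $\M$-cohomology.
\end{theorem}
\begin{proof}
By Lemmas \ref{length}(d) and \ref{order}, it suffices to show that $P$ has the same type as $G$. This is clear if $G$ is cyclic.

Suppose $G$ is dihedral, quaternion or semidihedral. A class $X\in H^1$ satisfies $X^2=0$ if and only if it lifts to a homomorphism to $\Z/4$. No non-zero class of $G$ does so, and therefore no non-zero class of $P$ does. Hence $|P:P'|=4$. Also $P$ is not powerful, so it is not abelian. By Taussky's theorem \cite[III.11.9]{Huppert}, a non-abelian $2$-group with $|P:P'|=4$ is dihedral, quaternion or semidihedral. Among these, the dihedral groups are singled out by $\dim H^2=3$, and the quaternion groups by having cohomology of Krull dimension one.

Suppose now that $G$ is non-cyclic abelian or modular. Then $P=\langle g,h\rangle$ is powerful and non-cyclic. If $P^p$ were not cyclic, \eqref{powerful} would give $|P:P^{p^2}|=p^4$. By Lemma \ref{length}(c), all values of $\ell$ on $P$ would then be at least $p^2-1$. This is impossible, since $\ell(b)<p$ in $G$.

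So $\Phi(P)=P^p=\langle g^p,h^p\rangle$ is cyclic, generated by $g^p$ say, and $\langle g\rangle$ has index $p$. Being powerful, $P$ is abelian or modular, and $\dim H^2$ decides which.
\end{proof}

\subsection{Abelian and metacyclic groups}
For $p$ odd we use the classification of M.F.~Newman and M.~Xu \cite{NX}. Every non-cyclic metacyclic $p$-group has a presentation
\begin{equation}\label{NXpres}
\langle a,b\mid a^{p^{r+s+u}}=1,\ b^{p^{r+s+t}}=a^{p^{r+s}},\ b^{-1}ab=a^{1+p^r}\rangle,
\end{equation}
with $r\geq1$, $s,t\geq0$ and $0\leq u\leq r$. This group has order $p^{2r+2s+t+u}$, and $b$ has order $p^{r+s+t+u}$.

\begin{theorem}\label{metacyclic}
Let $G$ be an abelian $p$-group, or a metacyclic $p$-group with $p$ odd. If $\X$ is $p$-complete and $\M$-comparable to $BG$, and $H_1(\X;\Z)\cong G/G'$, then $\X\simeq BG$.
\end{theorem}
\begin{proof}
We have $\X\simeq BP$ with $P/P'\cong G/G'$. If $G$ is abelian, it is a quotient of $P$ and Proposition \ref{quotient} applies.

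Otherwise $G$ has a presentation \eqref{NXpres}, so it is powerful with two generators. The same is true of $P$, whence $|P:P^p|=p^2$. For $p$ odd this implies that $P$ is metacyclic \cite[III.11.4]{Huppert}. It remains to recover the parameters in \eqref{NXpres} from the abelianization and the values of $\ell$.

The abelianization of $G$ is $\Z/p^r\times\Z/p^{r+s+t}$. By \eqref{powerful}, the exponent of $G$ is the order of $b$, and $G^{p^{r+s}}=\langle b^{p^{r+s}}\rangle$ has index $p^{2(r+s)}$. So Lemma \ref{length} gives
$$p^{r+s}-1\leq\ell(g)\leq p^{r+s+t+u}-1\qquad\text{for all }g\notin\Phi(G).$$

Both bounds are attained. Since $p$ is odd and $G'$ is cyclic, $G$ is a regular $p$-group, so $x^{p^i}=y^{p^i}$ implies $(xy^{-1})^{p^i}=1$ \cite[III.10]{Huppert}. Thus $c=ab^{-p^t}$ satisfies $c^{p^{r+s}}=1$, and it attains the lower bound. Moreover $G=\langle b\rangle\langle c\rangle$, and comparing orders gives $\langle b\rangle\cap\langle c\rangle=1$. By Lemma \ref{length}(b), $b$ attains the upper bound.

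Hence $r$, $r+s$, $r+s+t$ and $r+s+t+u$ are the same for $P$ and $G$, and $P\cong G$.
\end{proof}

\begin{remark}
We do not know whether the hypothesis on $H_1(\X;\Z)$ can be removed from Theorem \ref{metacyclic}, nor whether $|P|=|G|$ always holds in Theorem \ref{main}.
\end{remark}

\end{document}
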